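\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large {\bf Lepton Mass Spectrum in the Minimal Supersymmetric 3-3-1 model
without the Antisextet}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the lepton masses of the minimal supersymmetric 3-3-1 model whose
Higgs fields are only triplets and antitriplets. A global charge shows that the
one-loop electron mass quoted for this model vanishes identically. We compute
the diagrams that do contribute and obtain the observed $e$, $\mu$ and $\tau$
masses at leading order, both with broken $R$-parity and with exact $R$-parity,
a case previously discarded. For exact $R$-parity we give a necessary and
sufficient condition for the electron to be able to acquire a mass. A small
breaking of $R$-parity then yields any neutrino mass matrix of rank two. The
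same condition forces lepton flavor violation, and our examples are not fitted
to the limits on it.
\end{abstract}

PACS number(s): 12.60.Jv, 14.60.-z, 14.60.Pq

Keywords: Supersymmetric models, lepton masses

\section{Introduction}

In the minimal 3-3-1 model \cite{ppf} a charged lepton and its antiparticle
share one $SU(3)_L$ triplet. Their Yukawa coupling to a Higgs triplet is
therefore antisymmetric in the generations, and it gives the masses $(0,m,m)$.
The usual remedies add fields: a scalar antisextet \cite{foot}, which may be
heavy \cite{deconto}, or singlet charged leptons \cite{duongma}.

For the supersymmetric version (MSUSY331) \cite{model}, Montero, Pleitez and
Rodriguez \cite{lepmass} proposed that no such field is needed if $R$-parity is
strongly broken. Rodriguez \cite{source} based the full fermion and gauge boson
spectrum on this proposal. There, mixing with the higgsinos separates the muon
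from the tau. The electron is massless at tree level, and its mass is
attributed to a quark--squark loop. The neutrino masses, $0$, $0.01$ and
$1.44$~eV, are obtained by adjusting a gaugino mass to $-3780.4159$~GeV. The
case of conserved $R$-parity is discarded. Later studies of the model are
Refs.~\cite{later,latest}, and the most recent of them includes the antisextet.
Radiative lepton masses have also been discussed in a version with fewer Higgs
triplets \cite{reduced}.

We find that the quark--squark loop is zero, so the spectrum of
Refs.~\cite{lepmass,source} lacks a mechanism for the electron mass. We supply
one, using the same fields and superpotential and general soft terms. We also
show that the charged leptons do not need $R$-parity violation, which can then
be small and account for the neutrinos alone. To our knowledge this is the
first derivation of the three charged lepton masses, the two neutrino mass
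splittings and the leptonic mixing matrix from this field content.

Several ingredients come from other models. Finite supersymmetric corrections
to fermion masses are standard \cite{hrs}. They have been used to generate the
electron mass from slepton mixing \cite{ach}, and the tau mass at very large
$\tan\beta$ \cite{df}. Two tree-level neutrino masses arise in a similar way in
the singlet extension of the minimal supersymmetric standard model (MSSM)
\cite{abm}. The new point is that these loops, which distinguish $l$ from
$l^c$ once $SU(3)_L$ is broken, turn purely antisymmetric couplings into a
hierarchical matrix of rank three.

Sec.~\ref{sec:model} fixes the notation and Sec.~\ref{sec:rparity} derives the
selection rule. The masses are computed in Sec.~\ref{sec:mass}.
Sec.~\ref{sec:pheno} discusses lepton flavor violation and Sec.~\ref{sec:conc}
concludes. Appendix~\ref{app} treats the local stability of the vacua.

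\section{Minimal Supersymmetric 3-3-1 model}
\label{sec:model}

\subsection{Particle Content}

Under $SU(3)_L\otimes U(1)_N$ the colorless chiral superfields are
\begin{align}
L_a&=(\nu_a,l_a,l^c_a)\sim({\bf3},0), &
\eta&=(\eta^0,\eta_1^-,\eta_2^+)\sim({\bf3},0),\nonumber\\
\rho&=(\rho^+,\rho^0,\rho^{++})\sim({\bf3},1), &
\chi&=(\chi^-,\chi^{--},\chi^0)\sim({\bf3},-1),
\end{align}
with $a=1,2,3$, together with $\eta',\rho',\chi'$ in the conjugate
representations. The quarks are
$Q_\alpha=(d_\alpha,u_\alpha,j_\alpha)\sim({\bf3}^*,-1/3)$ with $\alpha=1,2$,
$Q_3=(u_3,d_3,J)\sim({\bf3},2/3)$, and the singlets $u^c,d^c,j^c,J^c$. A tilde
denotes a superpartner. The gauge couplings are $g$ and $g'$.

\subsection{The Lagrangian}

We use the baryon number conserving superpotential of Ref.~\cite{source},
$W=W_R+W_{RV}$, with numerical factors absorbed into the couplings:
\begin{align}
W_R={}&\mu_\eta\eta\eta'+\mu_\rho\rho\rho'+\mu_\chi\chi\chi'
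+\tfrac12\lambda_{ab}\,\epsilon\,\eta L_aL_b
+f\epsilon\,\eta\rho\chi+f'\epsilon\,\eta'\rho'\chi'\nonumber\\
&+Q_\alpha(\kappa_1\rho u^c+\kappa_2\eta d^c+\kappa_3\chi j^c)
+Q_3(\kappa_5\eta'u^c+\kappa_6\rho'd^c+\kappa_7\chi'J^c),\\
W_{RV}={}&\mu_aL_a\eta'+\lambda_0\,\epsilon L_1L_2L_3
+h_a\,\epsilon L_a\rho\chi+\lambda'_{\alpha ai}Q_\alpha L_ad^c_i .
\end{align}
Here $\lambda_{ab}=-\lambda_{ba}$, and the generation indices of the $\kappa$'s
are suppressed.

The soft terms \cite{gg} consist of gaugino masses, hermitian scalar masses,
and one holomorphic scalar term for each term of $W$. The $SU(3)_L$ and
$U(1)_N$ gauginos have masses $m_\lambda$ and $m'$. We need names for
\begin{equation}
V_{\rm soft}\supset m^2_{ab}\tilde L_a^\dagger\tilde L_b
+\Big[\tfrac12A_{ab}\,\epsilon\,\eta\tilde L_a\tilde L_b
+A_0\,\epsilon\tilde L_1\tilde L_2\tilde L_3+B_a\tilde L_a\eta'
-k'\epsilon\,\eta'\rho'\chi'+{\rm H.c.}\Big].
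\end{equation}
Ref.~\cite{source} takes $m^2_{ab}\propto\delta_{ab}$ and does not list the
holomorphic bilinears. No symmetry of the model requires these restrictions,
and we drop them. Parameters without lepton generation indices are taken real.

\subsection{Symmetry breaking}

The neutral components of $\eta,\rho,\chi$ have vacuum expectation values
(VEVs) $v_\phi=v,u,w$, and those of the primed fields have $v'_\phi=v',u',w'$.
They satisfy $v^2+v'^2+u^2+u'^2=(174\ {\rm GeV})^2$. Below the scale $w,w'$ the
hypercharge coupling and the bino mass are
\begin{equation}
\frac1{g_Y^2}=\frac3{g^2}+\frac1{g'^2},\qquad
\frac{m_B}{g_Y^2}=\frac{3m_\lambda}{g^2}+\frac{m'}{g'^2}.
\label{bino}
\end{equation}
Let $m_a^2$ be the eigenvalues of $m^2_{ab}$. The $D$-terms give the doublet
and singlet sleptons the squared masses
\begin{equation}
x_a=m_a^2+\delta,\qquad y_a=m_a^2-2\delta,\qquad
\delta=\frac{g^2}{6}(w'^2-w^2),
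\end{equation}
which we require to be positive.

\section{$R$-Parity and a global charge}
\label{sec:rparity}

$R$-parity forbids $W_{RV}$, the corresponding soft terms and sneutrino VEVs.
In this section we allow all of them.

Define a charge $P$ by
\begin{align}
L_a,\eta,\rho,Q_3&:\ (0,0,1), & \eta',\rho',Q_\alpha&:\ (0,0,-1),\nonumber\\
\chi&:\ (-1,-1,0), & \chi'&:\ (1,1,0),
\end{align}
with $P(j^c)=-P(J^c)=1$ and $P(u^c)=P(d^c)=0$. This is the gauge generator
$-2T^8/\sqrt3$ plus a constant on each multiplet, so the gauge interactions
conserve it. All electrically neutral fields have $P=0$, so no VEV breaks it.
Inspection of $W$ and of the soft terms shows that the only operators with
$P\neq0$ are those multiplying
\begin{equation}
\lambda_{ab},\quad\lambda_0,\quad A_{ab},\quad A_0,
\label{spurions}
\end{equation}
which have $P=1$, and their conjugates. The mass term $l_al_b^c$ also has
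$P=1$.

Let $\Lambda_W^\pm$ and $\Lambda_V^\pm$ be the singly charged gauginos, and
order the fermions as
\begin{align}
\psi^-&=(l_a,\tilde\eta_1^-,\tilde\rho'^-,\Lambda_W^-\;|\;
\tilde\eta_2'^-,\tilde\chi^-,\Lambda_V^-), & P&=(0\,|-1),\nonumber\\
\psi^+&=(l^c_a,\tilde\eta_2^+,\tilde\chi'^+,\Lambda_V^+\;|\;
\tilde\eta_1'^+,\tilde\rho^+,\Lambda_W^+), & P&=(1\,|\,0).
\end{align}
The $9\times9$ tree-level mass matrix is then
\begin{equation}
X=\begin{pmatrix}X_1&X_2\\X_3&0\end{pmatrix},
\end{equation}
where $X_2$ is $6\times3$, $X_3$ is $3\times6$, and only the $6\times6$ block
$X_1$ violates $P$.

Write $L_0=\eta$, and collect $\lambda_{ab}$ and $\lambda_0$ into a totally
antisymmetric tensor $\lambda_{ijk}$ with $i,j,k=0,\dots,3$. The non-zero part
of $X_1$ is $\sum_i\lambda_{ijk}v_i$, where $v_i$ is the VEV of $L_i$. This
$4\times4$ matrix is antisymmetric and annihilates $v_k$, so its rank is at
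most two. Hence ${\rm rank}\,X\le2+3+3=8$. The zero eigenvalue found in
Refs.~\cite{lepmass,source} thus persists for all couplings and all sneutrino
VEVs.

If the couplings (\ref{spurions}) vanish, $P$ is exact. Both diagonal blocks
then vanish to all orders, and the rank is at most six. Therefore {\em without
the couplings (\ref{spurions}), three charged leptons are massless to all
orders of perturbation theory, for any value of $\lambda'$.}

The electron mass in Eq.~(30) of Ref.~\cite{lepmass}, repeated in
Ref.~\cite{source}, is
\begin{equation}
m_e\propto\lambda'_{\alpha ei}\lambda'_{\alpha'ej}V_j^2V_b^2\,(w^2+w'^2)\,
\frac{m_{j_\alpha}}{m_{\tilde b}^2},
\end{equation}
where $V_j$ and $V_b$ are quark and squark mixing elements. It contains none of
the couplings (\ref{spurions}), so its coefficient must be zero. This can also
be seen from the vertices $\lambda'(ul+jl^c)d^c$. The internal fermion at the
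$l$ vertex has electric charge $2/3$ or $1/3$, and the one at the $l^c$ vertex
has charge $-4/3$ or $1/3$. No pair of these charges sums to zero, so no mass
insertion can close the loop.

\section{Mass spectrum}
\label{sec:mass}

\subsection{Charged lepton masses at one loop}

Let $R$-parity be conserved. The leptons then do not mix with the charginos.
Their mass term is $M_{ab}l_al_b^c$, with $M_{ab}=\lambda_{ab}v$ at tree level.

Write the $SU(3)_L$ gauginos as a matrix $\Lambda=\sqrt2\,T^A\Lambda^A$, with
phases chosen so that $-{\cal L}\supset g\tilde L_a^\dagger\Lambda L_a$. The
couplings of the charged leptons to superpartners are
$-{\cal L}\supset l_a{\cal J}_a+l^c_b{\cal K}_b$, where
\begin{align}
{\cal J}_a&=g(\tilde\nu_a^*\Lambda_{12}+\tilde l_a^*\Lambda_{22}
+\tilde l_a^{c*}\Lambda_{32})
+\lambda_{ad}(\tilde\eta^0\tilde l^c_d-\tilde\eta_2^+\tilde\nu_d),\nonumber\\
{\cal K}_b&=g(\tilde\nu_b^*\Lambda_{13}+\tilde l_b^*\Lambda_{23}
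+\tilde l_b^{c*}\Lambda_{33})
+\lambda_{eb}(\tilde\eta^0\tilde l_e-\tilde\eta_1^-\tilde\nu_e).
\end{align}
Let ${\cal M}$ be the real symmetric mass matrix of all gauginos and higgsinos.
Let $S={\cal M}(k^2+{\cal M}^2)^{-1}$, and let $\langle\cdots\rangle$ be the
Euclidean scalar propagator. Lepton number forbids mixing between $W$-type and
$V$-type charginos. Seven contractions of ${\cal J}$ with ${\cal K}$ remain:
\begin{align}
\delta M_{ab}=-\int\!\frac{d^4k}{(2\pi)^4}\Big\{&
g^2S(\Lambda_{22},\Lambda_{33})\langle\tilde l_a^*\tilde l_b^{c*}\rangle
+g^2S(\Lambda_{32},\Lambda_{23})\langle\tilde l_a^{c*}\tilde l_b^*\rangle
\nonumber\\
&+g\lambda_{eb}\big[S(\Lambda_{22},\tilde\eta^0)
\langle\tilde l_a^*\tilde l_e\rangle
-S(\Lambda_{12},\tilde\eta_1^-)\langle\tilde\nu_a^*\tilde\nu_e\rangle\big]
\nonumber\\
&+g\lambda_{ad}\big[S(\tilde\eta^0,\Lambda_{33})
\langle\tilde l^c_d\tilde l_b^{c*}\rangle
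-S(\tilde\eta_2^+,\Lambda_{13})\langle\tilde\nu_d\tilde\nu_b^*\rangle\big]
\nonumber\\
&+\lambda_{ad}\lambda_{eb}S(\tilde\eta^0,\tilde\eta^0)
\langle\tilde l^c_d\tilde l_e\rangle\Big\}.
\label{master}
\end{align}

The one-loop graphs with gauge or Higgs bosons depend on the generations only
through $\lambda_{ab}$. This tensor leaves an $SU(2)\otimes U(1)$ flavor group
unbroken, and it is the only mass matrix invariant under that group. These
graphs therefore only shift the number $v$ in the tree term. Wave function
corrections multiply $M$ by invertible matrices close to the identity, and do
not change its rank.

We evaluate Eq.~(\ref{master}) for $f=f'=0$, to first order in the electroweak
VEVs, and for $w,w'\to\infty$ with $\delta$ and the other masses fixed. The
partners of the heavy gauge bosons $V$, $U$ and $Z'$ then decouple, and
\begin{equation}
g\Lambda_{11}\to\frac{g\tilde W^3-g_Y\tilde B}{\sqrt2},\quad
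g\Lambda_{22}\to-\frac{g\tilde W^3+g_Y\tilde B}{\sqrt2},\quad
g\Lambda_{33}\to\sqrt2\,g_Y\tilde B .
\end{equation}
The relevant electroweak entries of ${\cal M}$ are
$gv\Lambda_{1i}\tilde\eta^i-gv'\tilde\eta'_i\Lambda_{i1}$, where $i$ is the
triplet index. For ${\cal M}={\cal M}_0+{\cal M}_1$, the first order change of
$S$ is
\[
(k^2+{\cal M}_0^2)^{-1}\,(k^2{\cal M}_1-{\cal M}_0{\cal M}_1{\cal M}_0)\,
(k^2+{\cal M}_0^2)^{-1}.
\]
For a gaugino of mass $m$, and in the basis where $m^2_{ab}$ is diagonal, we
obtain
\begin{equation}
S(\Lambda,\tilde\eta)=\frac{c\,(k^2v+m\mu_\eta v')}{(k^2+m^2)(k^2+\mu_\eta^2)},
\qquad
\langle\tilde l_a^*\tilde l_b^{c*}\rangle
=-\frac{vA_{ab}+\mu_\eta v'\lambda_{ab}}{(k^2+x_a)(k^2+y_b)} .
\end{equation}
Here $c=g/\sqrt2$, $-g_Y/\sqrt2$ and $g$ for $\tilde W^3$, $\tilde B$ and
$\Lambda_{12}$, respectively. The last term of Eq.~(\ref{master}) is of higher
order in the VEVs.

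Now use $k^2/(k^2+x)=1-x/(k^2+x)$. The first piece is independent of the
generation and renormalizes the tree term. The rest is finite and gives
\begin{equation}
M_{ab}=\lambda_{ab}\,(v+\alpha_a+\beta_b)
-(vA_{ab}+\mu_\eta v'\lambda_{ab})\,G_{ab}\qquad\mbox{(no sum)},
\label{M}
\end{equation}
where
\begin{align}
16\pi^2\alpha_a&=\tfrac32g^2H(m_\lambda,x_a)-\tfrac12g_Y^2H(m_B,x_a),\nonumber\\
16\pi^2\beta_b&=g_Y^2H(m_B,y_b),\qquad
16\pi^2G_{ab}=g_Y^2\,m_B\,I(m_B^2,x_a,y_b),\nonumber\\
H(m,x)&=(m\mu_\eta v'-xv)\,I(m^2,\mu_\eta^2,x),\nonumber\\
I(x,y,z)&=\int_0^\infty\!\frac{t\,dt}{(t+x)(t+y)(t+z)}
=\frac{x\ln x}{(x-y)(x-z)}+\mbox{cyclic}.
\end{align}
For universal sleptons, the terms proportional to $v'$ agree with the MSSM
result, Eq.~(3.1) of Ref.~\cite{df}, up to the sign convention for $\mu$.

\subsection{The condition for a massive electron}
\label{sec:criterion}

With $R$-parity conserved, the following alternative holds.

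\begin{itemize}
\item[(a)] {\em Suppose that in some basis $m^2_{ab}$ is diagonal and
$\lambda_{ab}=A_{ab}=0$ for one pair $a\neq b$. Then the electron is massless
to all orders.}
\item[(b)] {\em Suppose that there is no such basis. Then $\det M\neq0$ in
perturbation theory. Precisely, the term of $\det M$ cubic in $(\lambda,A)$ has
a non-zero leading coefficient in the loop expansion, on a non-empty open set
of the generation independent parameters.}
\end{itemize}

To prove (a), let the pair be $(12)$. The charges $(1,1,-1)$ for
$(L_1,L_2,L_3)$ are then conserved. Only $M_{13},M_{23},M_{31},M_{32}$ are
allowed, so the rank is at most two. If $m^2_{ab}\propto\delta_{ab}$, as in
Ref.~\cite{source}, we are always in this case. Indeed, the two vectors dual to
$\lambda_{ab}$ and $A_{ab}$ can be rotated so that both third components
vanish.

To prove (b), keep the part of $M$ linear in $(\lambda,A)$. Covariance under
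separate rephasings of the three $L_a$ makes its diagonal vanish at every loop
order. By Eq.~(\ref{M}) each off-diagonal entry is non-zero: at tree level if
$\lambda_{ab}\ne0$, and at one loop otherwise. Thus
\begin{equation}
\det M=M_{12}M_{23}M_{31}\,(1-r),\qquad
r=\prod_{(ab)}\Big(-\frac{M_{ba}}{M_{ab}}\Big),
\end{equation}
where $(ab)$ runs over $(12),(23),(31)$. We must show that $r\ne1$.

Let $Z$ be the set of these pairs with $\lambda_{ab}=0$. At leading order
\begin{align}
r&=\prod_{(ab)\in Z}\frac{G_{ba}}{G_{ab}} && (Z\ne\emptyset),\nonumber\\
r-1&=\sum_{(ab)}\Big(\frac{A_{ab}}{\lambda_{ab}}+\frac{\mu_\eta v'}{v}\Big)
(G_{ab}-G_{ba}) && (Z=\emptyset).
\end{align}
In the second line $\alpha$ and $\beta$ have cancelled in the cyclic sum. Since
$G$ does not depend on $\mu_\eta$, it suffices there to show that
$\sum(G_{ab}-G_{ba})\neq0$. For large $m_B$,
\begin{equation}
m_B^2I(m_B^2,x,y)=\ln m_B^2-\varphi(x,y)+o(1),\qquad
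\varphi(x,y)=\frac{x\ln x-y\ln y}{x-y}.
\end{equation}
Both cases therefore follow if
\begin{equation}
F(\delta)=\sum_{(ab)\in Z'}\big[\varphi(x_a,y_b)-\varphi(x_b,y_a)\big]
\end{equation}
is not identically zero. Here $Z'=Z$ if $Z\ne\emptyset$, and $Z'$ contains all
three pairs otherwise.

Suppose first that the $m_a^2$ are distinct, and let $a$ be the lightest
generation that occurs in $Z'$. The function $F$ is analytic for
$-m_a^2<\delta<m_a^2/2$. As $\delta\to-m_a^2$ we have $x_a\to0$ and
\[
\frac{d}{d\delta}\,\varphi(x_a,y_b)=-\frac{\ln x_a}{y_b}+O(1),
\]
while the terms without $x_a$ have bounded derivatives. The coefficient of
$\ln x_a$ in $F'$ is $\pm1/y_b$ if $a$ occurs in one pair, and
$\pm(1/y_b-1/y_c)$ if it occurs in two. Neither vanishes, so $F$ is not
identically zero. By analyticity $F\neq0$ for small $\delta\neq0$, where all
slepton squared masses are positive.

Suppose next that $m_1^2=m_3^2\ne m_2^2$. Rotate $L_1$ and $L_3$ so that
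$\lambda_{12}=0$. Then $\lambda_{23}\neq0$, because otherwise a further
rotation would set $A_{12}=0$ and put us in case (a). The pair $(31)$
contributes zero to $F$. Only the pair $(12)$ is left, and the previous
argument applies. By continuity the conclusion extends to a neighborhood of the
limit in which Eq.~(\ref{M}) was derived. This proves (b).

In particular, for $A_{ab}=0$ the electron can acquire a mass exactly when
\begin{equation}
\lambda_{12}\lambda_{23}\lambda_{31}\,
(m_1^2-m_2^2)(m_2^2-m_3^2)(m_3^2-m_1^2)\neq0 .
\end{equation}

\subsection{Charged leptons with conserved $R$-parity}
\label{sec:conserved}

Eq.~(\ref{M}) also produces the observed hierarchy. We use $g^2=0.42$ and
$g_Y^2=0.13$, and choose
\begin{equation}
m_\lambda=-m_B=\mu_\eta,\quad A_{ab}=0,\quad 0<\delta\ll m_2^2,\quad
t_a\equiv\frac{m_a^2}{\mu_\eta^2}=\Big(1,\frac1{16},16\Big),
\end{equation}
with $(v',u,u')=(172,10,24)$~GeV. We take $v$ so small that it counts as a
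one-loop quantity, as in Ref.~\cite{df}. The term $xv$ in $H$ and the wave
function factors are then of higher order. We are left with
$M_{ab}=\lambda_{ab}(v+\varepsilon_{ab})$, where
\begin{equation}
\varepsilon_{ab}=\frac{v'}{16\pi^2}\Big[\frac{3g^2+g_Y^2}{2}I(1,1,t_a)
-g_Y^2I(1,1,t_b)+g_Y^2I(1,t_a,t_b)\Big].
\end{equation}
The function $I(1,1,t)=(1-t+t\ln t)/(1-t)^2$ equals $0.5$, $0.86950$ and
$0.13050$ at the three $t_a$. Also
$I(1,\frac1{16},16)=\frac{16}{255}\ln16=0.17397$. This gives, in GeV,
\begin{gather}
\varepsilon_{12}=\varepsilon_{13}=0.37850,\qquad
\varepsilon_{21}=0.71053,\qquad\varepsilon_{23}=0.66437,\nonumber\\
\varepsilon_{31}=0.04646,\qquad\varepsilon_{32}=0.00030 .
\end{gather}
For
\begin{equation}
v=0.0412\ {\rm GeV},\quad\lambda_{12}=0.03,\quad\lambda_{31}=0.0987,\quad
\lambda_{23}=2.518,
\end{equation}
the mass matrix is
\begin{equation}
M=\begin{pmatrix}0&0.01259&-0.04142\\-0.02255&0&1.7766\\
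0.008652&-0.10449&0\end{pmatrix}{\rm GeV}.
\end{equation}
The sum of its squared entries is $3.1697$~GeV$^2$. The sum of its squared
$2\times2$ minors is $0.03522$~GeV$^4$, and its determinant is
$9.59\times10^{-5}$~GeV$^3$. These three invariants fix the singular values:
\begin{equation}
m_e=0.511\ {\rm MeV},\qquad m_\mu=105.6\ {\rm MeV},\qquad
m_\tau=1.777\ {\rm GeV}.
\end{equation}

The tau mass is mostly radiative and the muon mass is mostly of tree-level
origin. The coupling $\lambda_{23}$ sets the overall scale, $v$ sets
$m_\mu/m_\tau$, and $\lambda_{12}\lambda_{31}$ sets $m_e$, so small corrections
can be absorbed in these parameters. The mass ratios do not change if all
$\lambda_{ab}$ are scaled down together, and so they can be reproduced at
arbitrarily weak Yukawa coupling. The absolute value of $m_\tau$ needs the
large coupling above, for which $\lambda_{23}^2/16\pi^2\simeq0.04$. Higher
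orders enhanced by logarithms may then shift the parameters by tens of percent.
The digits are given only so that the leading order can be checked.

\subsection{Charged leptons with broken $R$-parity}
\label{sec:broken}

The same loops complete the scheme of Refs.~\cite{lepmass,source}, with small
$\lambda_{ab}$. Among the lepton couplings keep only $\lambda_{23}$, $h_3$ and
$A_{12}$. Let $m^2_{ab}$ mix the first two generations by an angle $\theta$,
and choose $B_3$ to cancel the $\tilde\nu_3$ tadpole. We take the same limit as
before, with $h_3w$ fixed.

The mass term $\tilde\rho^+(\mu_\rho\tilde\rho'^--h_3w\,l_3)$ makes one
combination of $l_3$ and $\tilde\rho'^-$ heavy. Projecting
$\lambda_{23}v\,(l_2l_3^c-l_3l_2^c)$ on the light states puts the mechanism of
Ref.~\cite{lepmass} in closed form:
\begin{equation}
m_\tau=|\lambda_{23}v|,\qquad
m_\mu=\frac{m_\tau}{\sqrt{1+h_3^2w^2/\mu_\rho^2}} .
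\end{equation}

The fields $l_1$ and $l_1^c$ decouple at tree level, so $m_e=|\delta M_{11}|$
at one loop. They have only gauge vertices. To first order in the electroweak
VEVs, $h_3$ does not affect the gaugino and slepton propagators that enter, and
the $G$ term of Eq.~(\ref{M}) applies. Label the two slepton eigenstates by I
and II. The coupling $A_{12}$ is invariant under the rotation to this basis, so
\begin{equation}
m_e=\frac{g_Y^2}{32\pi^2}\,\Big|\,vA_{12}m_B\sin2\theta\,
\big[I(m_B^2,x_{\rm I},y_{\rm II})-I(m_B^2,x_{\rm II},y_{\rm I})\big]\Big| .
\label{me}
\end{equation}
This replaces the electron mass formula of Refs.~\cite{lepmass,source}. It is
proportional to $A_{12}$, as Sec.~\ref{sec:rparity} requires, and it vanishes
for $\delta=0$.

Take $\theta=\pi/4$ and $(m_{\rm I}^2,m_{\rm II}^2,\delta)=(3,6,1)\,m_B^2$,
with $(v,v',u,u')=(100,136,3,42)$~GeV and $\mu_\rho=m_B$. The integrals are
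\[
I(1,4,4)=\frac{3-\ln4}{9}=0.1793,\qquad I(1,7,1)=\frac{7\ln7-6}{36}=0.2117,
\]
so that $m_e=1.334\ {\rm MeV}\times|A_{12}/m_B|$. The three observed masses
follow for
\begin{equation}
\lambda_{23}=0.01777,\qquad h_3w=16.79\,\mu_\rho,\qquad A_{12}=0.383\,m_B .
\end{equation}
Lepton number is strongly broken in this solution. Light neutrinos would need
cancellations, as in Ref.~\cite{source}, and we do not arrange them. For the
neutrinos we return to the solution of Sec.~\ref{sec:conserved}.

\subsection{Neutrinos and neutralinos}

With exact $R$-parity, lepton number is conserved and the neutrinos are
massless. We now switch on small $h_a$ and $B_a$, keeping $f=f'=\mu_a=0$. Since
$v'\ne0$, the $B_a$ can be traded for arbitrary small sneutrino VEVs $v_a$. No
expansion in the Higgs VEVs is made in this subsection.

Let $\vec\Lambda$ be the three neutral gauginos. Let
$q_\phi=(gT^3,gT^8,g'N)$, evaluated on the neutral component of $\phi$:
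\begin{equation}
q_\eta=\Big(\frac g2,\frac g{2\sqrt3},0\Big),\quad
q_\chi=\Big(0,-\frac g{\sqrt3},-g'\Big),\quad q_\rho=-q_\eta-q_\chi .
\end{equation}
With $\Sigma_\phi=\sqrt2\,q_\phi\cdot\vec\Lambda$, the neutral mass terms other
than the gaugino masses are
\begin{equation}
\sum_{\phi}\big[\mu_\phi\tilde\phi^0\tilde\phi'^0
+\Sigma_\phi(v_\phi\tilde\phi^0-v'_\phi\tilde\phi'^0)\big]
+\nu_a\big[v_a^*\Sigma_\eta+h_a(w\tilde\rho^0+u\tilde\chi^0)\big],
\end{equation}
to first order in $v_a$ and $h_a$. Eliminating the three higgsino pairs leaves
\[
\tfrac12\vec\Lambda^T{\cal G}\vec\Lambda
+\sqrt2\,\nu_a(\xi_aq_\eta+\zeta_aq_\chi)\cdot\vec\Lambda,
\]
where
\begin{gather}
{\cal G}={\rm diag}(m_\lambda,m_\lambda,m')
+4\sum_\phi\frac{v_\phi v'_\phi}{\mu_\phi}\,q_\phi q_\phi^T,\nonumber\\
\xi_a=v_a^*-\frac{wu'}{\mu_\rho}h_a,\qquad
\zeta_a=\Big(\frac{uw'}{\mu_\chi}-\frac{wu'}{\mu_\rho}\Big)h_a .
\label{xizeta}
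\end{gather}
The nine neutralinos are massive when
$\mu_\eta\mu_\rho\mu_\chi\det{\cal G}\neq0$, which we assume. Eliminating the
gauginos gives
\begin{equation}
m_\nu=-(\xi,\zeta)\,K\,(\xi,\zeta)^T,\qquad
K=2\,(q_\eta,q_\chi)^T{\cal G}^{-1}(q_\eta,q_\chi).
\end{equation}

Put $p=q_\eta\times q_\chi$. The Cauchy--Binet formula gives
$\det K=4\,p^T{\cal G}p/\det{\cal G}$. Since $p$ is orthogonal to every
$q_\phi$, the VEVs drop out of the numerator. Using Eq.~(\ref{bino}),
\begin{equation}
\det K=\frac{g^4g'^2}{3\det{\cal G}}
\Big(\frac{m_\lambda}{g^2}+\frac{m_B}{g_Y^2}\Big).
\end{equation}
This is non-zero for the parameters of Sec.~\ref{sec:conserved}. We can
therefore write $K=\Omega\Omega^T$, with $\Omega$ complex and invertible.

Any complex symmetric $3\times3$ matrix of rank two has the form $YY^T$, with
$Y$ of size $3\times2$. In the manner of Ref.~\cite{ci}, we obtain $m_\nu=YY^T$
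by setting
\begin{equation}
(\xi,\zeta)=i\,Y\,\Omega^{-1}.
\end{equation}
Eq.~(\ref{xizeta}) then determines $h_a$ and $v_a$, provided
$uw'\mu_\rho\neq wu'\mu_\chi$. Hence {\em every neutrino spectrum with one
massless state, in either ordering and with any mixing angles and phases, is
obtained at tree level.}

No gaugino mass has to be tuned. Loop corrections to $m_\nu$ are quadratic in
the same small parameters, so they also vanish when lepton number is restored.
The charged lepton masses change only at second order in these parameters.

\subsection{The other fermions and the gauge bosons}

For conserved $R$-parity and $f=f'=0$, each of the $W$, $V$ and $U$ chargino
sectors contains one gaugino and two higgsino pairs. These are
$(\phi,\psi)=(\eta,\rho)$, $(\eta,\chi)$ and $(\rho,\chi)$, respectively. The
mass matrix and its determinant are
\begin{equation}
\det\begin{pmatrix}m_\lambda&gv_\phi&-gv'_\psi\\-gv'_\phi&\mu_\phi&0\\
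gv_\psi&0&\mu_\psi\end{pmatrix}
=m_\lambda\mu_\phi\mu_\psi+g^2(v_\phi v'_\phi\mu_\psi+v_\psi v'_\psi\mu_\phi).
\end{equation}
All charginos are thus massive when these parameters are positive. There are
three doubly charged charginos. The five listed in Ref.~\cite{source} come from
a matrix that still contains the antisextet fields.

Each row of the quark mass matrices is one VEV times an arbitrary row of
$\kappa$'s. All six VEVs are non-zero in our solutions, so the quark masses and
mixings can be chosen freely. In Sec.~\ref{sec:conserved} the small $v$ makes
the tree-level strange quark coupling of order one. The gauge boson sector is
unchanged.

\section{Phenomenological Consequences in the lepton sector}
\label{sec:pheno}

With conserved $R$-parity, {\em a massive electron excludes every lepton flavor
symmetry.} To see this, let a unitary transformation of the $L_a$ preserve
$m^2_{ab}$. Let it also preserve $\lambda_{ab}$ and $A_{ab}$ up to a common
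phase, which $P$ could compensate. Diagonalize it together with $m^2_{ab}$, and
call its eigenvalues $\omega_a$. By Sec.~\ref{sec:criterion} every pair $(ab)$
has a non-zero coupling, so
$\omega_1\omega_2=\omega_2\omega_3=\omega_3\omega_1$. The transformation is
therefore a multiple of the identity.

No such symmetry can then forbid $\mu\to e\gamma$, and this is a serious
constraint. Both of our examples have radiative $e$--$\mu$ entries of order
$\delta M\sim10$~MeV. Attaching a photon to the same loops gives the
dimensional estimate
\begin{equation}
{\rm BR}(\mu\to e\gamma)\sim\frac{48\pi^3\alpha}{G_F^2\tilde m^4}
\Big(\frac{\delta M}{m_\mu}\Big)^2
\sim10^{-3}\Big(\frac{\rm TeV}{\tilde m}\Big)^4 ,
\end{equation}
where $\tilde m$ is the superpartner scale. The experimental limit is
$1.5\times10^{-13}$ \cite{meg}.

Our charged lepton masses depend only on ratios of heavy masses, so raising
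$\tilde m$ to a few hundred TeV would suppress this rate without changing them.
However, the Landau pole of $g'$ \cite{landau} obstructs such a high 3-3-1
scale with the minimal field content. Our examples thus solve the problem of
the masses, but at the TeV scale we expect them to violate the limit on
$\mu\to e\gamma$. We have not determined whether cancellations elsewhere in
parameter space can satisfy all the flavor limits, and we have not fitted the
scalar spectrum.

\section{Conclusions}
\label{sec:conc}

The quark--squark loop previously invoked for the electron mass in the MSUSY331
is forbidden by a global charge. Slepton loops do generate this mass, and
Eqs.~(\ref{M}) and (\ref{me}) give it in closed form. With exact $R$-parity the
electron can be massive if and only if no pair of slepton mass eigenstates has
both antisymmetric couplings equal to zero.

At leading order the model reproduces $m_e$, $m_\mu$ and $m_\tau$ without the
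antisextet and without $R$-parity violation, at the price of one Yukawa
coupling near $2.5$. A small violation of $R$-parity then accommodates the
neutrino oscillation parameters. With a large violation, the three charged
masses are obtained at small $\lambda_{ab}$. The main open question is whether
these mechanisms can be reconciled with the limits on muon flavor violation.

\appendix
\section{Scalar potential}
\label{app}

We show that the soft terms of the Higgs sector can make our VEVs a local
minimum of the tree-level potential. These terms do not enter Eqs.~(\ref{M})
and (\ref{me}). Let $\Delta_\phi=v_\phi'^2-v_\phi^2$. For
$\Delta_\chi>(100\ {\rm GeV})^2$, both examples satisfy
\begin{equation}
\Delta_\phi>0,\qquad
\Delta_\rho^{-1/2}>\Delta_\eta^{-1/2}+\Delta_\chi^{-1/2}.
\label{vac}
\end{equation}

Consider first conserved $R$-parity, where the sfermions do not mix with the
Higgs fields. The six stationarity conditions fix the six diagonal Higgs soft
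masses. Let $(c_\phi,s_\phi)$ be the unit vector along $(v_\phi,v'_\phi)$.
Adding $b\sum_\phi|s_\phi\phi-c_\phi\phi'^*|^2$ changes only soft terms and
preserves stationarity. For large $b$ it is therefore enough to prove
positivity, apart from the Goldstone modes, on the subspace
$\phi=c_\phi\Phi_\phi$, $\phi'^*=s_\phi\Phi_\phi$.

Put $C_\phi=s_\phi^2-c_\phi^2>0$ and $n_\phi=C_\phi|\Phi_\phi|^2$. Up to terms
linear in $n_\phi$, the potential on this subspace is
\begin{align}
V={}&\frac{g^2}{4}\Big[\sum n_\phi^2-\frac13\Big(\sum n_\phi\Big)^2\Big]
+\frac{g'^2}{2}(n_\rho-n_\chi)^2\nonumber\\
&+\frac{g^2}{2}\sum_{\phi<\psi}C_\phi C_\psi|\Phi_\phi^\dagger\Phi_\psi|^2
-2k's_\eta s_\rho s_\chi\,{\rm Re}\det(\Phi_\eta,\Phi_\rho,\Phi_\chi).
\end{align}
The ten physical coordinates are the three complex products
$\Phi_\phi^\dagger\Phi_\psi$, the phase of the determinant, and the three
norms. For $k'>0$ the second line is strictly minimized, at fixed norms, by
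vanishing products and phase.

For the norms write $n_\phi=\Delta_\phi(1+2\sigma_\phi)$ and
$z_\phi=\Delta_\phi\sigma_\phi$. The quadratic form is
\begin{equation}
\Big(\frac{g^2}{2}+2g'^2\Big)(z_\rho-z_\chi)^2
+\frac{g^2}{6}(2z_\eta-z_\rho-z_\chi)^2
+k'v'u'w'\Big[\sum\sigma_\phi^2-2\sum_{\phi<\psi}\sigma_\phi\sigma_\psi\Big].
\label{form}
\end{equation}
The first two terms vanish together only along $\sigma_\phi=1/\Delta_\phi$.
There the last bracket equals
\[
\big[\sigma_\rho-(\sqrt{\sigma_\eta}+\sqrt{\sigma_\chi})^2\big]
\big[\sigma_\rho-(\sqrt{\sigma_\eta}-\sqrt{\sigma_\chi})^2\big],
\]
which is positive by Eq.~(\ref{vac}). The form is thus positive definite for
small $k'>0$.

In Sec.~\ref{sec:broken} we decouple $\tilde L_3$ by taking $m^2_{33}$ large.
The potential then acquires the term
\[
h_3^2c_\rho^2c_\chi^2\big(|\Phi_\rho|^2|\Phi_\chi|^2
-|\Phi_\rho^\dagger\Phi_\chi|^2\big).
\]
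Define $\gamma=4h_3^2u^2w^2/(\Delta_\rho\Delta_\chi)$, which is $0.96\,g^2$ in
that example. For $0<\gamma<2g^2$ the total coefficient of
$|\Phi_\rho^\dagger\Phi_\chi|^2$ stays positive. The form (\ref{form}) gains
$\gamma z_\rho z_\chi$, and
$\frac12g^2(z_\rho-z_\chi)^2+\gamma z_\rho z_\chi$ is positive definite in the
same range. The remaining slepton--Higgs mixing involves only charged fields
and is of order $\lambda_{23}h_3uw\simeq\mu_\rho\times1$~GeV. It shifts their
squared masses, which exceed $10^3$~GeV$^2$, by a few GeV$^2$. We make no claim
that either minimum is global.

\end{document}
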